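\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\V}{\mathsf{V}}

\begin{document}

\title[Cross varieties generated by the flat semirings $S(W)$]
{The flat semirings $S(W)$ that generate Cross varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all sets $W$ of nonempty words for which the flat semiring $S(W)$ generates a Cross variety. This happens if and only if, up to renaming letters, every word in $W$ has length at most $3$ or is one of $abcd$, $a^2bc$, $abc^2$, $a^2b^2$, and $W$ does not contain both $a^3$ and $a^2b^2$. For every other $W$, the variety generated by $S(W)$ has continuum many subvarieties and contains a nonfinitely based finite semiring. Hence the same condition characterizes the hereditarily finitely based semirings $S(W)$. This is the best possible form of a theorem of Gao, Ren and Zhao, who proved the Cross property for words of length at most $3$.
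\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{additively idempotent semiring} (ai-semiring) is an algebra $(S,+,\cdot)$ in which $+$ is a semilattice operation and $\cdot$ is an associative operation that distributes over $+$ on both sides. We write $\V(\mathcal K)$ for the variety generated by a class $\mathcal K$ of ai-semirings. A variety is \emph{finitely based} if finitely many identities define it, and an algebra is finitely based if its variety is. A variety is \emph{hereditarily finitely based} if all its subvarieties are finitely based. It is a \emph{Cross variety} if it is finitely based, is generated by a finite algebra, and has finitely many subvarieties.

Cross varieties are hereditarily finitely based, and hereditarily finitely based varieties have at most countably many subvarieties. A finite ai-semiring need not have any of these properties. The first nonfinitely based example is due to Dolinka~\cite{dol}. Gao et al.~\cite{gjrz} showed that a three-element ai-semiring can generate a variety with continuum many subvarieties, and Gao~\cite{gao} showed that this can happen even for a finitely based one.

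Many examples in this area are flat. An ai-semiring is \emph{flat} if it has a multiplicative zero $0$ and the sum of any two distinct elements is $0$. For a nonempty set $W$ of nonempty words, let $W^{\leq}$ be the set of their nonempty contiguous subwords. The flat semiring $S(W)$ has universe $W^{\leq}\cup\{0\}$. The product of two words is their concatenation if this lies in $W^{\leq}$, and is $0$ otherwise.

Jackson, Ren and Zhao~\cite[Problem 7.1]{jrz} asked when $S(W)$ is finitely based. Gao, Ren and Zhao~\cite{grz} proved that $\V(S(W))$ is a Cross variety if all words in $W$ have length at most $3$. They also proved that $S(W)$ is nonfinitely based if $W$ is $x^{k+2}$-free but not $x^{k+1}$-free for some $k\geq3$, and they conjectured that no word of length greater than $3$ is compatible with a finite basis. Wang and Wang~\cite{ww} refuted this by finding finite bases for sets of \emph{linear} words, that is, words without repeated letters. After further work in~\cite{grzhou}, Gao and Zhou~\cite{gz2} settled the finite basis problem: $S(W)$ is finitely based exactly when each word in $W$ becomes linear on deleting its first and last letters.

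The Cross property in the theorem of~\cite{grz} does not extend that far. In their study of interval semirings of posets, Gao and Zhou~\cite{gz1} showed that $\V(S(a_1\cdots a_k))$ has continuum many subvarieties for linear words of length $k\geq5$. So the finite basis classification leaves the following question.

\begin{problem}\label{prob}
For which sets $W$ is $\V(S(W))$ a Cross variety? For which is it hereditarily finitely based? How many subvarieties can it have?
\end{problem}

We solve this problem for arbitrary $W$. Two words are \emph{similar} if they differ by a bijective renaming of letters. Call a word \emph{split} if it has length $4$ and its first two letters do not occur among its last two. The split words are those similar to
\[
abcd,\qquad a^2bc,\qquad abc^2,\qquad a^2b^2 .
\]
Call $W$ \emph{tame} if
\begin{itemize}
\item every word in $W$ is split or has length at most $3$, and
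\item $W$ does not contain both a word similar to $a^3$ and a word similar to $a^2b^2$.
\end{itemize}
Our main result, Theorem~\ref{thm:main}, says that $\V(S(W))$ is a Cross variety if $W$ is tame, and that otherwise it has continuum many subvarieties and a nonfinitely based finite member.

The closest earlier results are the Cross theorem of~\cite{grz} and the results of~\cite{gz1}, and we claim no novelty for the number of subvarieties when all words are linear. Our method extends the endpoint graphs of~\cite{ww} and the posets and separating order-preserving maps of~\cite{gz1} to semirings in which one element may label several intervals. These repeated labels decide the answer for words of length $4$.

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:rooted} gives two membership tests for varieties generated by flat semirings. Section~\ref{sec:cross} treats tame sets, and Section~\ref{sec:wild} treats all other sets and completes the classification.

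\section{Preliminaries}\label{sec:prelim}

Words and terms are written in bold, and $\ell(\bw)$ is the length of $\bw$. For $\bw=w_1\cdots w_n$ and $0\leq i<j\leq n$, put $\bw[i,j]=w_{i+1}\cdots w_j$. We write $S(\bw)$ for $S(\{\bw\})$. Up to isomorphism it depends only on the similarity class of $\bw$. Reversing all words of $W$ reverses the multiplication of $S(W)$, which affects none of the properties in Problem~\ref{prob}.

Every ai-semiring term is a finite sum of words. Every identity is equivalent to finitely many identities $\bu\approx\bu+\bq$ in which $\bq$ is a word. A sum in a flat semiring is nonzero exactly when its summands are all equal and nonzero. A semigroup with zero is the reduct of a flat semiring if and only if it is \emph{$0$-cancellative}, that is, each of $ab=ac\neq0$ and $ba=ca\neq0$ implies $b=c$ \cite[Lemma 2.2]{jrz}. The congruences of a flat semiring are obtained by collapsing its multiplicative ideals. A flat semiring is \emph{nilpotent} if, for some $k$, all products of $k$ elements are $0$.

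\begin{lemma}[{\cite[Lemma 2.1]{jrz}}]\label{lem:F}
Let $\mathbf F$ be the variety generated by all flat semirings. Then $\mathbf F$ has a finite basis, and its subdirectly irreducible members are flat.
\end{lemma}

\begin{lemma}[{\cite[Section 3]{grz}}]\label{lem:join}
For every $W$ we have $\V(S(W))=\V(S(\bw)\mid\bw\in W^{\leq})$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1]{gz2}}]\label{lem:GZ}
The semiring $S(W)$ is finitely based if and only if $w_2,\ldots,w_{n-1}$ are pairwise distinct for every word $w_1\cdots w_n$ in $W$.
\end{lemma}

Lemma~\ref{lem:GZ} is used only in Proposition~\ref{prop:middle} and Corollary~\ref{cor:three}. We also need two standard facts. For each $n$, the identities in at most $n$ variables of a finite algebra of finite type define a finitely based variety (Birkhoff; see \cite[Section V.4]{bs}). Subvarieties of Cross varieties are Cross \cite[Proposition 1.4.35]{sapir}.

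\section{Rooted semirings}\label{sec:rooted}

In this section we describe nilpotent flat semirings by labelled posets.

For a flat semiring $T$, let $T^1$ be its multiplicative reduct with a new identity $1$ adjoined. We call $T$ \emph{rooted} if it is finite and nilpotent and has an element $\omega\neq0$, the \emph{root}, with $\omega\in T^1tT^1$ for all $t\neq0$. Nilpotency makes the root unique and gives $\omega T=T\omega=\{0\}$. A finite nilpotent flat semiring that is subdirectly irreducible has a least nonzero ideal, and is therefore rooted.

Let $T$ be rooted. A \emph{nonfactorization} is a nonempty sequence $t_1,\ldots,t_n$ of nonzero elements with $t_1\cdots t_n\neq\omega$. An \emph{evaluation} of $T$ in a flat semiring $S$ is a map $f\colon T\setminus\{0\}\to S\setminus\{0\}$ with $f(st)=f(s)f(t)$ whenever $st\neq0$. It \emph{rejects} the sequence $t_1,\ldots,t_n$ if $f(t_1)\cdots f(t_n)\neq f(\omega)$.

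The first test is a form of Jackson's correspondence between flat algebras and universal Horn classes~\cite{jac}. A related sufficient condition appears in~\cite{gz2}.

\begin{lemma}\label{lem:member}
Let $T$ be rooted and let $\mathcal K$ be a class of flat semirings. Then $T\in\V(\mathcal K)$ if and only if every nonfactorization is rejected by an evaluation in a member of $\mathcal K$.
\end{lemma}

\begin{proof}
Let $T\in\V(\mathcal K)$ and let $t_1,\ldots,t_n$ be a nonfactorization. Take a variable $x_t$ for each $t\neq0$. Let $\bu$ be the sum of the finitely many words $x_{s_1}\cdots x_{s_m}$ with $m\geq1$ and $s_1\cdots s_m=\omega$. The identity $\bu\approx\bu+x_{t_1}\cdots x_{t_n}$ fails in $T$, so it fails in some $S\in\mathcal K$ under an assignment $\varphi$. Put $f(t)=\varphi(x_t)$ and $f(1)=1$. All summands of $\bu$ take the value $f(\omega)\neq0$, and every $x_t$ occurs in $\bu$, so $f$ has no zero value. If $st\neq0$, choose $p,r\in T^1$ with $pstr=\omega$. Then
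\[
f(p)f(s)f(t)f(r)=f(\omega)=f(p)f(st)f(r),
\]
and cancellation gives $f(s)f(t)=f(st)$. Thus $f$ is an evaluation, and it rejects the sequence.

Conversely, suppose that every nonfactorization is rejected. Since $\omega,\omega$ is one, at least one evaluation exists. Suppose that an identity $\bu\approx\bu+y_1\cdots y_n$ of $\mathcal K$ fails in $T$ under $\varphi$. Then $\varphi(\bu)=t\neq0$ and $\varphi(y_1\cdots y_n)\neq t$. Let $f$ be any evaluation in a member of $\mathcal K$, extended by $f(0)=0$. The assignment $x\mapsto f(\varphi(x))$ gives $\bu$ the value $f(t)$, so
\[
f(\varphi(y_1))\cdots f(\varphi(y_n))=f(t)\neq0 .
\]
In particular no $\varphi(y_i)$ is $0$. Choose $p,r\in T^1$ with $ptr=\omega$. By cancellation, the sequence $p,\varphi(y_1),\ldots,\varphi(y_n),r$, with any entry $1$ omitted, is a nonfactorization. No $f$ rejects it, a contradiction.
\end{proof}

A \emph{cut} of $T$ is an element $p\in T^1$ with $\omega\in pT^1$. We denote the cuts $1$ and $\omega$ by $\bot$ and $\top$, and call the others \emph{inner}. For cuts $p,q$, write $p<q$ if $pt=q$ for some $t\in T$. This $t$ is unique. We denote it by $[p,q]$ and call $(p,q)$ an \emph{occurrence} of $t$. The following facts are immediate from nilpotency and cancellation.
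\begin{itemize}
\item The cuts form a poset with least element $\bot$ and greatest element $\top$.
\item Every nonzero element has an occurrence. Two distinct occurrences of one element have distinct left ends and distinct right ends.
\item A product $t_1\cdots t_n$ is nonzero if and only if there is a chain $p_0<\cdots<p_n$ with $t_i=[p_{i-1},p_i]$ for all $i$. The product is then $[p_0,p_n]$.
\end{itemize}
An occurrence has one of four \emph{types}. With $p,q$ inner, $(\bot,\top)$ is \emph{total}, $(\bot,q)$ is \emph{initial}, $(p,\top)$ is \emph{final}, and $(p,q)$ is \emph{inner}. An element \emph{has} a type if it has an occurrence of that type. The root has only the total type, and no other element has it. We call $T$ \emph{thin} if no element has two inner occurrences. In that case each element has at most one occurrence of each type.

For example, $S(\bw)$ is rooted. Its cuts are the prefixes of $\bw$, which we identify with their lengths, so that $[i,j]=\bw[i,j]$. It is thin exactly when $\bw$ satisfies the condition of Lemma~\ref{lem:GZ}.

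A \emph{morphism} of rooted semirings is an evaluation $f$ that sends the root to the root. With $f(1)=1$, it is strictly increasing on cuts, it preserves $\bot$ and $\top$, and $f([p,q])=[f(p),f(q)]$. Hence it preserves the types of occurrences. Conversely, a strictly increasing map $g$ of cuts that preserves $\bot$ and $\top$ defines a morphism by this formula, provided that
\[
[p,q]=[p',q']\quad\Longrightarrow\quad[g(p),g(q)]=[g(p'),g(q')].
\]

\begin{lemma}\label{lem:separate}
Let $\mathcal F$ be a nonempty family of morphisms $f\colon T\to S_f$, with every $S_f$ thin, such that any two distinct cuts of $T$ have distinct images under some $f$. Assume one of the following.
\begin{enumerate}[\rm(A)]
\item If a nonzero element $t$ lacks a type, then some $f(t)$ lacks that type.
\item For any two distinct types, each $S_f$ has at most one element that has both, and it has such an element only if $T$ does.
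\end{enumerate}
Then every nonfactorization is rejected by a member of $\mathcal F$.
\end{lemma}

\begin{proof}
We first show that (B) implies (A). Let $t$ have type $\tau$, and suppose that every $f(t)$ also has type $\tau'\neq\tau$. By (B), some $t_0\in T$ has both types, and $f(t)=f(t_0)$ for all $f$. Choose occurrences of $t$ and $t_0$ of type $\tau$. By thinness they have the same image under every $f$, so they coincide. Hence $t=t_0$ has type $\tau'$.

Now assume (A), and suppose that $f(t_1)\cdots f(t_n)$ is the root for every $f$. In $S_f$ this product labels a chain from $\bot$ to $\top$, and the type $\tau_i$ of its $i$th step depends only on $i$ and $n$. By (A), $t_i$ has an occurrence $(p_i,q_i)$ of type $\tau_i$. By thinness, $f$ sends this occurrence to the $i$th step of the chain. Thus $f(q_i)=f(p_{i+1})$ for all $f$, and so $q_i=p_{i+1}$. Since $p_1=\bot$ and $q_n=\top$, we get $t_1\cdots t_n=\omega$.
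\end{proof}

\section{Two Cross varieties}\label{sec:cross}

In this section we prove that tame sets give Cross varieties. Put
\[
U_1=\{abcd,\ a^2bc,\ abc^2,\ aba,\ a^3\},\qquad
U_2=\{abcd,\ a^2bc,\ abc^2,\ aba,\ a^2b^2\}.
\]
A set $W$ is tame exactly when, for some $i$, every word in $W$ is similar to a word in $U_i^{\leq}$. Fix $U\in\{U_1,U_2\}$. By inspection, every $\bw\in U^{\leq}$ has the following properties, where $n=\ell(\bw)\leq4$.
\begin{itemize}
\item[(U1)] No subword has two inner occurrences.
\item[(U2)] If a subword has an initial and an inner occurrence, they are $(0,1)$ and $(1,2)$. If a subword has an inner and a final occurrence, they are $(n-2,n-1)$ and $(n-1,n)$.
\item[(U3)] If both situations in (U2) arise in $\bw$, then $\bw=a^3$ when $U=U_1$, and $\bw=a^2b^2$ when $U=U_2$.
\item[(U4)] If a subword has an initial and a final occurrence, then $n\leq3$.
\end{itemize}

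Let $\mathcal V$ be the subvariety of $\mathbf F$ defined by the identities of $S(U)$ in at most $36$ variables. It contains $S(U)$, and it is finitely based by Lemma~\ref{lem:F} and Birkhoff's theorem. In $\mathcal V$ every product of five elements is a multiplicative zero. Hence $\mathcal V$ is locally finite, and its finite nontrivial subdirectly irreducible members are rooted. We shall show that each of them lies in the variety generated by its subsemirings of bounded size.

Let $T\in\mathcal V$ be rooted, let $Q$ be a set of inner cuts, and put $\overline Q=Q\cup\{\bot,\top\}$. A \emph{reading} of $Q$ consists of a word $\bw\in U^{\leq}$ and a strictly increasing map $h\colon\overline Q\to\{0,\ldots,\ell(\bw)\}$ such that $h(\bot)=0$, $h(\top)=\ell(\bw)$, and, for $p<q$ in $\overline Q$, the word $\bw[h(p),h(q)]$ depends only on the element $[p,q]$.

\begin{lemma}\label{lem:reading}
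Let $|Q|\leq7$ and $p,q\in Q$. If $h(p)=h(q)$ in every reading of $Q$, then $p=q$.
\end{lemma}

\begin{proof}
Let $\bu$ be the sum of the words $x_{[p_0,p_1]}\cdots x_{[p_{m-1},p_m]}$ over all chains $\bot=p_0<\cdots<p_m=\top$ in $\overline Q$. It has at most $\binom92=36$ variables. Let $\varphi$ be an assignment in $S(U)$ with $\varphi(\bu)=\bw\neq0$. Put $h(\bot)=0$ and $h(r)=\ell(\varphi(x_{[\bot,r]}))$ for the other $r\in\overline Q$. The chains with at most two inner cuts show that $\varphi(x_{[r,r']})=\bw[h(r),h(r')]$ whenever $r<r'$. So $(\bw,h)$ is a reading, and $h(p)=h(q)$. Therefore $S(U)$ satisfies
\[
\bu\approx\bu+x_{[\bot,p]}x_{[q,\top]} .
\]
Then $T$ satisfies this identity too. The assignment $x_t\mapsto t$ gives $p\,[q,\top]=\omega=q\,[q,\top]$, and so $p=q$.
\end{proof}

A pair $u<v$ of inner cuts is a \emph{left mark} if $[\bot,u]=[u,v]$, and a \emph{right mark} if $[u,v]=[v,\top]$.

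\begin{lemma}\label{lem:marks}
Every rooted $T\in\mathcal V$ is thin. If an element has an initial and an inner occurrence, then the inner one is a left mark. There is at most one left mark $(u,v)$, and $u$ is then the only inner cut below $v$. The dual statements hold for final occurrences and right marks.
\end{lemma}

\begin{proof}
In each step we apply Lemma~\ref{lem:reading} to the at most four inner cuts involved. Two inner occurrences of one element have the same image in every reading by (U1), so they coincide. Suppose that $[\bot,p]=[u,v]$ with $p,u,v$ inner. By (U2), every reading has $h(p)=h(u)=1$ and $h(v)=2$. Hence $p=u$, and $(u,v)$ is a left mark. A second left mark would also be sent to $(1,2)$, so it equals $(u,v)$. An inner cut below $v$ is sent to $1$, so it equals $u$.
\end{proof}

\begin{proposition}\label{prop:bounded}
There is a constant $M$ such that, for every rooted $T\in\mathcal V$, each nonfactorization is rejected by an evaluation of $T$ in $T$ that takes at most $M$ values.
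\end{proposition}

\begin{proof}
We may assume that $T$ has at least two inner cuts, since otherwise the identity map will do.

\textbf{Case 1.} Some element has an initial and a final occurrence, or $U=U_1$ and $T$ has both a left and a right mark.

By (U3) and (U4), there is a set $Q_0$ of at most four inner cuts all of whose readings have $\ell(\bw)\leq3$. For inner cuts $p,q$, write $p\sim q$ if
\[
p<q,\quad\text{or}\quad q<p,\quad\text{or}\quad[\bot,p]=[q,\top],\quad\text{or}\quad[\bot,q]=[p,\top].
\]
In a reading with $\ell(\bw)\leq3$, each alternative gives $h(p)+h(q)=\ell(\bw)$. So if $p\sim q$ and $p\sim q'$, then Lemma~\ref{lem:reading} for $Q_0\cup\{p,q,q'\}$ gives $q=q'$. The equivalence relation generated by $\sim$ therefore has blocks of size at most $2$. In particular no chain has three inner cuts, so all products of four elements are $0$.

For a block $\beta$, let $T_\beta$ consist of $0$ and all $[p,q]$ with $p<q$ in $\overline\beta$. Then $|T_\beta|\leq7$. By Lemma~\ref{lem:marks}, the inner ends of all occurrences of a given element lie in one block. It follows that the $T_\beta$ are subsemirings with root $\omega$, that they cover $T$ and meet pairwise in $\{0,\omega\}$, and that two elements with nonzero product lie in a common $T_\beta$. In the language of~\cite{gr}, $T$ is their $\{0,\omega\}$-direct union.

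Let $t_1,\ldots,t_n$ be a nonfactorization. Select one $T_\beta$ of each isomorphism type. If $n\leq3$, select up to three more so that every $t_i$ lies in a selected one. Let $f$ fix the selected subsemirings pointwise and map every other $T_\beta$ isomorphically onto a selected one. Then $f$ is an evaluation, and the number of its values is bounded independently of $T$. It rejects the sequence, because it fixes every $t_i$ when $n\leq3$, and $f(t_1)\cdots f(t_n)=0$ when $n\geq4$.

\smallskip
From now on assume that Case 1 does not apply. By Lemma~\ref{lem:marks}, the marks account for all elements with more than one occurrence. Call a strictly increasing self-map of the set of cuts \emph{admissible} if it fixes $\bot$, $\top$ and the cuts in the marks. Admissible maps are morphisms $T\to T$, and condition (B) of Lemma~\ref{lem:separate} holds for them. It therefore suffices to separate any two distinct inner cuts $x,y$ by an admissible map whose image contains at most five inner cuts.

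If $T$ has a left mark $(u,v)$ and a right mark $(u',v')$, then $U=U_2$. By (U2) and (U3), every reading of these cuts has $h(v)=2=h(u')$. Hence $v=u'$, and $u<v<v'$ is a chain of three inner cuts.

\textbf{Case 2.} There is a chain $\bot=c_0<c_1<c_2<c_3<c_4=\top$.

Every reading of a set containing $c_1,c_2,c_3$ has $\ell(\bw)=4$ and $h(c_i)=i$. By Lemma~\ref{lem:reading} and (U2), this is the only chain with four steps, a left mark must be $(c_1,c_2)$, and a right mark must be $(c_2,c_3)$. So every strictly increasing map onto this chain is admissible.

We now use a rank argument as in~\cite{ww}. Let $r(p)$ be the largest number of steps in a chain from $\bot$ to $p$, and $d(p)$ the largest number in a chain from $p$ to $\top$. The maps $r$ and $4-d$ are strictly increasing. Also $r\leq4-d$, with equality only at the $c_i$. If $r(x)\neq r(y)$, use the map $p\mapsto c_{r(p)}$. Otherwise $x$ and $y$ are incomparable and one of them, say $x$, is not among the $c_i$. Send $p$ to $c_{4-d(p)}$ if $p\geq x$, and to $c_{r(p)}$ if not. This map is strictly increasing, and it separates $x$ from $y$ because $4-d(x)>r(x)=r(y)$.

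\textbf{Case 3.} No chain has three inner cuts.

Then $T$ has at most one mark, and by symmetry we may assume that it has no right mark. If no two inner cuts are comparable, there is no mark; fix $x$ and send all other inner cuts to $y$.

Otherwise comparability makes the inner cuts a bipartite graph. Each vertex is \emph{lower} (below another inner cut), \emph{upper} (above another), or isolated. Fix an edge $u<v$, choosing the mark if there is one. The map $\rho$ that sends upper cuts to $v$ and the remaining inner cuts to $u$ is admissible. We may assume that $\rho(x)=\rho(y)$. If one of $x,y$ is isolated, change its image to $v$. So let $x,y$ be both lower or both upper.

If they lie in different components, one of these components does not contain $u$. Change $\rho$ on that component by mapping it onto one of its own edges.

Finally, let $x,y$ lie in the same component $K$. Choose an edge $u_0<v_0$ of $K$, taking the mark if $K$ contains it. We change $\rho$ on $K$ only.
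\begin{itemize}
\item Let $x,y$ be upper, say with $x\neq v_0$. Since $K$ is connected, it has cuts $l$ and $v_1\neq v_0$ with $l<v_0$ and $l<v_1$. Send $x$ to $v_1$, the other upper cuts to $v_0$, and the lower cuts to $l$. If $K$ contains the mark, then $l=u$ by Lemma~\ref{lem:marks}, so the mark is fixed.
\item Let $x,y$ be lower, say with $x\neq u_0$. Then $K$ has cuts $m$ and $u_1\neq u_0$ with $u_0<m$ and $u_1<m$. Send $x$ to $u_1$, the other lower cuts to $u_0$, and the upper cuts to $m$, except that $v$ stays fixed if $K$ contains the mark. The exception respects the order, since $u$ is then the only inner cut below $v$.
\end{itemize}
In each situation the new map is admissible, separates $x$ from $y$, and has at most five inner cuts in its image.
\end{proof}

\begin{theorem}\label{thm:cross}
If $W$ is tame, then $\V(S(W))$ is a Cross variety.
\end{theorem}

\begin{proof}
Every subvariety of the locally finite variety $\mathcal V$ is generated by its finite subdirectly irreducible members. By Proposition~\ref{prop:bounded} and Lemma~\ref{lem:member}, each of these lies in the variety generated by its $M$-generated subsemirings. Thus every subvariety of $\mathcal V$ is generated by its $M$-generated members. Up to isomorphism $\mathcal V$ has only finitely many $M$-generated members, all finite. So $\mathcal V$ has finitely many subvarieties and is generated by a finite algebra. As it is finitely based, it is a Cross variety. By Lemma~\ref{lem:join}, $\V(S(W))$ is a subvariety of $\mathcal V$ for one of the two choices of $U$.
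\end{proof}

\section{Varieties with continuum many subvarieties}\label{sec:wild}

In this section we prove a strong converse of Theorem~\ref{thm:cross}. An infinite sequence of algebras is \emph{independent} if none of them lies in the variety generated by the others. Distinct subsets of such a sequence generate distinct varieties. Call a variety \emph{wild} if it contains an independent sequence and a nonfinitely based finite algebra.

We begin with the words of length $4$ whose middle letters are equal. Tuples of the shape used below appear, for hypergraphs, in~\cite{gz2}. Families of structures with no homomorphisms between them were used to count semiring varieties in~\cite{gjrz,gao}.

\begin{proposition}\label{prop:middle}
Let $\bw=ba^2c$, where the letters $a,b,c$ need not be distinct. Then $\V(S(\bw))$ is wild.
\end{proposition}

\begin{proof}
The finite semiring $S(\bw)$ is nonfinitely based by Lemma~\ref{lem:GZ}. It remains to find an independent sequence.

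Let $H$ be a finite simple graph with at least one edge, and put $I=V(H)\sqcup\{*_1,*_2,*_3\}$. For each vertex $i$ and edge $e$, define elements of $S(\bw)^I$ as follows:
\begin{itemize}
\item $A_i$ has value $ba$ on $\{i,*_1\}$ and value $b$ elsewhere;
\item $B_i$ has value $a^2$ on $\{i,*_2\}$ and value $a$ elsewhere;
\item $C_e$ has value $ac$ on $(V(H)\setminus e)\cup\{*_3\}$ and value $c$ elsewhere.
\end{itemize}
Each of these tuples has a \emph{sort} ($A$, $B$ or $C$), an \emph{index} ($i$ or $e$), and a \emph{support} (the displayed set). Take the subsemiring they generate and collapse to $0$ all tuples that have a zero coordinate. The quotient $D_H$ is a flat semiring in $\V(S(\bw))$, and its nonzero elements are products of generators.

For an edge $ij$, the supports of $A_i,B_j,C_{ij}$ partition $I$, so $A_iB_jC_{ij}$ is the constant tuple $\bw$. A product of at least four generators is $0$, and so is a product of three generators two of whose supports meet, since in some coordinate the total length exceeds $4$. Hence:
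\begin{itemize}
\item[($*$)] If a product of three elements of $D_H$ is nonzero, then the factors are $A_i,B_j,C_{ij}$ in some order, for some edge $ij$ of $H$.
\end{itemize}

Let $G$ be a finite connected graph that is not $3$-colourable, with a fixed edge $kl$. Let $\bu_G$ be the sum of the words $x_iy_jz_{ij}$ over all ordered pairs $(i,j)$ of adjacent vertices, where $z_{ij}=z_{ji}$. Let $\sigma_G$ be the identity
\[
\bu_G\approx\bu_G+x_ky_kz_{kl}.
\]
We claim that $\sigma_G$ fails in $D_H$ if and only if there is a graph homomorphism $G\to H$.

Given a homomorphism $\theta$, assign $A_{\theta(i)}$, $B_{\theta(i)}$ and $C_{\theta(i)\theta(j)}$ to $x_i$, $y_i$ and $z_{ij}$. Then $\bu_G$ is nonzero and $x_ky_kz_{kl}$ is $0$, so $\sigma_G$ fails.

For the converse we use the following observation.
\begin{itemize}
\item[($**$)] Let $p,q$ be maps on $V(G)$ with $p(i)\neq q(j)$ and $\{p(i),q(j)\}=\{p(j),q(i)\}$ for all adjacent $i,j$. Then either $p$ and $q$ are both constant, or $p=q$.
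\end{itemize}
Indeed, on each edge either $p$ and $q$ agree at both ends, or they are constant on the edge and differ at both ends. As $G$ is connected, the same alternative holds on all edges.

Suppose that $\sigma_G$ fails under $\varphi$. Then $\varphi(\bu_G)\neq0$, and $\varphi(y_k)\neq\varphi(y_l)$ because $x_ky_lz_{kl}$ is a summand of $\bu_G$. By ($*$), we may apply ($**$) to the sorts of $\varphi(x_i)$ and $\varphi(y_i)$. The alternative $p=q$ would give a $3$-colouring of $G$. So all $\varphi(x_i)$ have one sort, all $\varphi(y_i)$ have a second, and all $\varphi(z_{ij})$ have the third.

Suppose that the third sort is not $C$. Then one of $\varphi(x_i),\varphi(y_i)$ is indexed by an edge $e_i$ of $H$ and the other by a vertex $v_i$, and $\varphi(z_{ij})$ is indexed by a vertex $v_{ij}$. By ($*$), for adjacent $i,j$ we have
\[
e_i=\{v_j,v_{ij}\},\qquad e_j=\{v_i,v_{ij}\}.
\]
Adjoining $v_i$ to $e_i$ thus gives the same multiset $\{v_i,v_j,v_{ij}\}$ as adjoining $v_j$ to $e_j$. By connectedness, this multiset is the same for all edges. If its three members are distinct, then $i\mapsto v_i$ is a $3$-colouring of $G$. If not, then $v_k=v_l$, since $v_{kl}$ differs from both. This gives $e_k=e_l$ and $\varphi(y_k)=\varphi(y_l)$. Both conclusions are impossible.

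Hence the $\varphi(z_{ij})$ have sort $C$. Now ($**$) applies to the indices of $\varphi(x_i)$ and $\varphi(y_i)$. Since $\varphi(y_k)\neq\varphi(y_l)$, we get $p=q$, and by ($*$) this map is a homomorphism $G\to H$. The claim is proved.

By a theorem of Erd\H{o}s~\cite{erd}, there are finite graphs whose girth and chromatic number both exceed any given bound. So we can choose finite connected graphs $G_1,G_2,\ldots$, none of them $3$-colourable, such that the girth and the chromatic number of $G_n$ exceed $|V(G_m)|$ whenever $m<n$. For $m<n$, the chromatic number rules out a homomorphism $G_n\to G_m$. There is no homomorphism $G_m\to G_n$ either, since its image would be a forest. Hence $D_{G_n}$ satisfies $\sigma_{G_m}$ exactly when $m\neq n$, and the sequence $(D_{G_n})$ is independent.
\end{proof}

The remaining cases are handled by one construction. A \emph{layered graph} is a finite graph $\Gamma$ whose vertices are partitioned into levels $\Gamma_0,\ldots,\Gamma_4$, subject to three conditions: $|\Gamma_0|=|\Gamma_4|=1$; edges join consecutive levels; and every vertex lies on a \emph{full path}, that is, a path with one vertex in each level. Every edge then lies on a full path. A \emph{homomorphism} of layered graphs preserves levels and edges.

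We consider the five cases in Table~\ref{tab}, together with
\begin{itemize}
\item[(f)] $\bw$ is a word of length $5$ whose two subwords of length $4$ are split.
\end{itemize}
In each case put $\mathcal U=\V(S(\bw),S(\bw'))$, omitting $S(\bw')$ where no $\bw'$ is given.

\begin{table}[ht]
\caption{The cases (a)--(e); the letters $a,b,c$ are distinct}\label{tab}
\begin{tabular}{c|c|c|c|l}
 & $\bw$ & $\bw'$ & new points & identified pairs\\
\hline
(a) & $abca$ & & $e_3$ & $(\bot,s_1)\equiv(e_3,\top)$\\
(b) & $aba^2$ & $aba$ & $e_3$ & $(\bot,s_1)\equiv(e_3,\top)$\\
(c) & $abac$ & & $e_2,e_3$ & $(\bot,s_1)\equiv(e_2,e_3)$\\
(d) & $abab$ & $aba$ & $s_2,e_2,e_3$ & $(\bot,e_2)\equiv(s_2,\top)$\\
(e) & $a^2b^2$ & $a^3$ & $s_2,e_2,e_3$ & $(\bot,s_1)\equiv(s_1,s_2)$, \ $(e_2,e_3)\equiv(e_3,\top)$
\end{tabular}
\end{table}

We attach a bounded poset $P(\Gamma)$ to each layered graph $\Gamma$. In case (f) it is $\Gamma$ itself, with $p<q$ if some full path visits $p$ at a lower level than $q$. No pairs are identified in this case.

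In cases (a)--(e), let $s_1$ be the vertex of $\Gamma_0$, and add the new points listed in the table. Join $e_3$ to the vertex of $\Gamma_4$. When they are present, join $e_2$ to $e_3$ and $s_2$ to $s_1$. Call $e_2$ and the vertices of even level \emph{lower}, and call $s_2$, $e_3$ and the vertices of odd level \emph{upper}. Put $p<q$ if $p$ is lower, $q$ is upper, and they are adjacent. Finally adjoin a least element $\bot$ and a greatest element $\top$.

Let $T(\Gamma)$ consist of $0$ and the pairs $(p,q)$ with $p<q$ in $P(\Gamma)$, subject to the identifications in the table. Write $[p,q]$ for the class of $(p,q)$. Put $[p,q][q,r]=[p,r]$, let all other products be $0$, and use the flat addition. In case (f) this is an interval semiring of a poset, of the kind studied in~\cite{gz1}.

\begin{lemma}\label{lem:T}
The algebra $T(\Gamma)$ is a thin rooted semiring. Its poset of cuts is $P(\Gamma)$, and the occurrences of an element are the pairs in its class.
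\end{lemma}

\begin{proof}
The pairs in the table are covering pairs, and two identified pairs have different left ends, different right ends and different types. So if two different chains $p<q<r$ gave the same sequence of two classes, both would consist of pairs from the table. The only such chains are $\bot<s_1<s_2$ and $e_2<e_3<\top$ in case (e), and their classes differ. Hence multiplication is well defined.

A nonzero product is not a covering pair, so its class is a singleton. It follows that a product of several elements, however bracketed, is nonzero exactly when the factors label the steps of a chain. That chain is unique, and the product is the pair of its ends. Thus multiplication is associative and nilpotent. If $xy=xy'=[p,r]$, there are chains $p<q<r$ and $p<q'<r$ labelled by $x,y$ and by $x,y'$. Then $[p,q]=[p,q']$, so $q=q'$ and $y=y'$. The other cancellation law is dual.

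The root is $[\bot,\top]$, and the cuts other than $1$ are the distinct elements $[\bot,p]$. The remaining assertions follow from the description of products.
\end{proof}

\begin{lemma}\label{lem:inU}
In each of the cases {\rm(a)--(f)}, $T(\Gamma)\in\mathcal U$ for every layered graph $\Gamma$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:member} and~\ref{lem:separate}, it suffices to check that $S(\bw)$ and $S(\bw')$ are thin and to find morphisms into them that separate cuts and satisfy (A).

\textbf{Case (f).} Write $\bw=w_1\cdots w_5$. The letters $w_2,w_3,w_4$ are distinct and $w_1\neq w_4$. So $S(\bw)$ is thin, and every subword of length at least $2$ occurs only once. For $q\neq\bot$, let $h_q(p)$ be the level of $p$, increased by $1$ if $p\geq q$. Each $h_q$ is a morphism into $S(\bw)$. Given two distinct cuts, name them $p,q$ so that the level of $p$ is at most that of $q$; then $h_q(p)<h_q(q)$. If moreover $p<q$, then $h_q$ sends $[p,q]$ to a subword of length at least $2$, which has only the type of $(p,q)$. Thus (A) holds.

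\textbf{Cases (a)--(e).} Thinness is clear from the table. Define $h$ by $h(\bot)=0$, $h(\top)=4$ and $h(s_2)=h(e_2)=2$, with value $1$ at all other lower points and $3$ at all other upper points. For a vertex $x\neq s_1$ of $\Gamma$, let $h_x$ be obtained from $h$ by changing the value at $x$ to $2$. Since $x$ is adjacent to neither $s_2$ nor $e_2$, these maps are strictly increasing. When $\bw'$ is given, let $h'$ send $\bot$, the lower points, the upper points and $\top$ to $0,1,2,3$ respectively. In each row of the table, identified pairs go to equal subwords. So $h$ and the $h_x$ are morphisms into $S(\bw)$, and $h'$ is a morphism into $S(\bw')$.

A vertex $x\neq s_1$ of $\Gamma$ is separated from any other cut by $h$ or by $h_x$. The map $h$ separates the remaining cuts from one another, except for $s_2$ and $e_2$. These two are separated by $h'$, which exists whenever both are present.

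We check (A), first outside case (d). Here every subword of $\bw$ of length at least $2$ occurs only once. So we need only consider the elements that $h$ and all $h_x$ send to single letters. These are $[\bot,s_1]$, $[s_1,s_2]$, $[e_2,e_3]$ and $[e_3,\top]$, when present.
\begin{itemize}
\item In (a) and (b), the element $[\bot,s_1]=[e_3,\top]$ is initial and final. Its image $a$ in $abca$, respectively in $aba$, is not inner.
\item In (c), the element $[\bot,s_1]=[e_2,e_3]$ is initial and inner, and its image $a$ is not final. The image $c$ of $[e_3,\top]$ is only final.
\item In (e), the images $a$ and $b$ in $a^2b^2$ have exactly the types of the two elements.
\end{itemize}
In case (d), $h'$ sends every inner element to $b$, which is only inner in $aba$, and it sends no other element to an inner subword. It remains to find a nonfinal image of $[\bot,x]$ for inner $x\neq e_2$, and a noninitial image of $[x,\top]$ for inner $x\neq s_2$. If $x$ is upper, $h'$ sends $[\bot,x]$ to $ab$, which is not final in $aba$. If $x\neq e_2$ is lower, $h$ sends it to $a$, which is not final in $abab$. Dually, $h'$ sends $[x,\top]$ to $ba$ for lower $x$, and $h$ sends it to $b$ for upper $x\neq s_2$. Neither image is initial.
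\end{proof}

The identified pairs force every evaluation to fix the two ends of $\Gamma$. This is the content of the next lemma.

\begin{lemma}\label{lem:transfer}
Fix one of the cases {\rm(a)--(f)}, and let $\mathcal D$ be a nonempty class of layered graphs. Then $T(\Gamma)\in\V(T(\Delta)\mid\Delta\in\mathcal D)$ if and only if any two distinct vertices on the same level of $\Gamma$ are separated by a homomorphism into a member of $\mathcal D$.
\end{lemma}

\begin{proof}
A homomorphism $\Gamma\to\Delta$ always exists, since $\Gamma$ can be mapped onto a full path. Each homomorphism, extended by the identity on the added points, is a morphism $T(\Gamma)\to T(\Delta)$. Condition (B) of Lemma~\ref{lem:separate} holds by inspection of the table. So Lemmas~\ref{lem:member} and~\ref{lem:separate} give sufficiency.

For necessity, let $x\neq y$ lie on the same level. By Lemma~\ref{lem:member}, an evaluation $f$ in some $T(\Delta)$ rejects the nonfactorization $[\bot,x],[y,\top]$. The root of $T(\Gamma)$ is a product of three elements, or of four in case (f). The only nonzero product of that many elements in $T(\Delta)$ is the root. So $f$ is a morphism, and $f(x)\neq f(y)$. It remains to show that $f$ restricts to a homomorphism $\Gamma\to\Delta$.

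In case (f), full paths are the chains with four steps, and $f$ preserves these. In cases (a)--(e), $f$ sends two identified pairs to two identified pairs of the same types. In each row of the table the types determine the pairs, so $f$ fixes every cut named in the last column. In case (d) it then also fixes $s_1$ and $e_3$, the only neighbours of $s_2$ and $e_2$. Thus $f$ always fixes $s_1$ and $e_3$. It also preserves adjacency of inner cuts. The walks of length $5$ from $s_1$ to $e_3$ are exactly the full paths followed by $e_3$. So $f$ again sends full paths to full paths.
\end{proof}

\begin{proposition}\label{prop:layered}
In each of the cases {\rm(a)--(f)}, the variety $\mathcal U$ is wild.
\end{proposition}

\begin{proof}
Let $R$ and $B$ be families of nonempty subsets of a finite nonempty set $Y$, each covering $Y$. Let $\Gamma(R,Y,B)$ be the layered graph whose levels $1,2,3$ are disjoint copies of $R,Y,B$, with adjacency between them given by membership. By Lemma~\ref{lem:inU}, all semirings below lie in $\mathcal U$.

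\emph{An independent sequence.} For $n\geq5$ put $\Lambda_n=\Gamma(R,\mathbb Z_n,B)$, where $R$ consists of the edges $\{i,i+1\}$ of the $n$-cycle and $B$ consists of all other two-element subsets. Let $m\neq n$, and let $g\colon\mathbb Z_n\to\mathbb Z_m$ be the restriction of a homomorphism $\Lambda_n\to\Lambda_m$. Whenever $g(i)\neq g(j)$, the points $i,j$ are neighbours in the $n$-cycle if and only if $g(i),g(j)$ are neighbours in the $m$-cycle.

Since the $n$-cycle is not a subgraph of the $m$-cycle, $g$ has a fibre $Z$ with $|Z|\geq2$. A point outside $Z$ is a neighbour of all points of $Z$ or of none. If $Z\neq\mathbb Z_n$, some $i\notin Z$ has a neighbour in $Z$, and so $Z=\{i-1,i+1\}$. Since $n\geq5$, the point $i+2$ then lies outside $Z$ and is a neighbour of $i+1$ but not of $i-1$, a contradiction. Thus $g$ is constant. By Lemma~\ref{lem:transfer}, the sequence $(T(\Lambda_n))_{n\geq5}$ is independent.

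\emph{A nonfinitely based finite algebra.} Let $J$ range over the four sets $\{1\}$, $\{3\}$, $\{1,2\}$, $\{2,3\}$. Let $\Delta_J$ be the union of two full paths that differ exactly on the levels in $J$, and let $D$ be the direct product of the four semirings $T(\Delta_J)$. For a layered graph $\Gamma$, let $\Gamma[J]$ be the subgraph induced on the levels in $J$. A homomorphism $\Gamma\to\Delta_J$ amounts to a choice of one of the two paths for each component of $\Gamma[J]$. In particular, distinct vertices on level $1$ or on level $3$ can always be separated. Lemma~\ref{lem:transfer} therefore gives:
\begin{itemize}
\item[($\dagger$)] $T(\Gamma)\in\V(D)$ if and only if no two distinct vertices of $\Gamma_2$ are connected both in $\Gamma[\{1,2\}]$ and in $\Gamma[\{2,3\}]$.
\end{itemize}

For $n\geq2$ put $\Theta_n=\Gamma(R,\mathbb Z_{2n},B)$. Here $R$ consists of all singletons and the sets $\{i,i+1\}$ with $0\leq i<n$, and $B$ consists of all singletons and the sets $\{i,i+1\}$ with $n\leq i<2n$. The vertices $0$ and $n$ are connected in both subgraphs, and they form the only such pair. By ($\dagger$), $T(\Theta_n)\notin\V(D)$.

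Take any $n$ elements of $T(\Theta_n)$. For each of them choose a full path that contains all ends of its occurrences lying in $\Theta_n$. Let $\Gamma$ be the union of these paths. Then $T(\Gamma)$ is a subsemiring of $T(\Theta_n)$ that contains the given elements, and $|\Gamma_2|\leq n$. A path from $0$ to $n$ within levels $1$ and $2$ must visit all $n+1$ vertices $0,\ldots,n$, so $\Gamma$ has no such path. By ($\dagger$), $T(\Gamma)\in\V(D)$.

Thus $T(\Theta_n)$ satisfies all identities of $D$ in at most $n$ variables but lies outside $\V(D)$. As $n$ is arbitrary, $D$ is nonfinitely based.
\end{proof}

We can now solve Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
For every nonempty set $W$ of nonempty words, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\V(S(W))$ is a Cross variety.
\item $\V(S(W))$ is hereditarily finitely based.
\item Every finite member of $\V(S(W))$ is finitely based.
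\item $\V(S(W))$ has fewer than $2^{\aleph_0}$ subvarieties.
\item $W$ is tame; that is, every word in $W$ has length at most $3$ or is similar to one of $abcd$, $a^2bc$, $abc^2$, $a^2b^2$, and $W$ does not contain both a word similar to $a^3$ and a word similar to $a^2b^2$.
\end{enumerate}
If these conditions fail, then the power set of $\mathbb N$ order-embeds in the subvariety lattice of $\V(S(W))$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:cross} gives (v)$\Rightarrow$(i), and the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv) are standard. A wild variety violates (iii) and (iv), and the subsets of an independent sequence give the stated embedding. So it suffices to show that $\V(S(W))$ is wild when $W$ is not tame. We use Lemma~\ref{lem:join} throughout.

Suppose first that $W^{\leq}$ contains a word of length $4$ that is not split. If its middle letters are equal, apply Proposition~\ref{prop:middle}. Otherwise it is similar to one of
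\[
abca,\quad aba^2,\quad abac,\quad abab,\quad a^2ba,\quad abcb .
\]
The first four are cases (a)--(d) of Proposition~\ref{prop:layered}, because in (b) and (d) the word $\bw'$ is a subword of $\bw$. The last two are similar to the reversals of $aba^2$ and $abac$.

Suppose now that all words of length $4$ in $W^{\leq}$ are split. If $W^{\leq}$ contains a word of length $5$, apply case (f). If not, then $W$ contains words similar to $a^3$ and to $a^2b^2$, and case (e) applies.
\end{proof}

\begin{corollary}\label{cor:max}
Among the Cross varieties of the form $\V(S(W))$, exactly two are maximal, namely $\V(S(U_1))$ and $\V(S(U_2))$. Their join has continuum many subvarieties, and so does the join of the Cross varieties $\V(S(a^3))$ and $\V(S(a^2b^2))$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:join}, it only remains to see that the two varieties are incomparable. The identity $x^2y^2\approx x^5$ holds in $S(U_1)$ and fails in $S(U_2)$, whereas $x^3\approx x^5$ holds in $S(U_2)$ and fails in $S(U_1)$.
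\end{proof}

An earlier pair of Cross varieties of ai-semirings whose join has continuum many subvarieties is given in~\cite{gz1}.

\begin{corollary}\label{cor:three}
The fifteen similarity classes of words $\bw$ of length $4$ fall into three groups.
\begin{enumerate}[\rm(i)]
\item For $abcd$, $a^2bc$, $abc^2$, $a^2b^2$, the variety $\V(S(\bw))$ is Cross.
\item For $abca$, $abac$, $abcb$, $abab$, $aba^2$, $a^2ba$, it is finitely based and has continuum many subvarieties.
\item For $ab^2c$, $ab^2a$, $a^3b$, $ab^3$, $a^4$, it is nonfinitely based and has continuum many subvarieties.
\end{enumerate}
For every longer word $\bw$, the variety $\V(S(\bw))$ has continuum many subvarieties.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:GZ}.
\end{proof}

\section{Conclusion}

We have replaced the sufficient condition of~\cite{grz} for $\V(S(W))$ to be a Cross variety by a necessary and sufficient one (Theorem~\ref{thm:main}). The number of subvarieties of $\V(S(W))$ is either finite or $2^{\aleph_0}$, and it is finite exactly when all subvarieties are finitely based. Outside the two varieties of Corollary~\ref{cor:max}, every finitely based semiring $S(W)$ found in~\cite{ww,gz2} has a nonfinitely based finite semiring in its variety.

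Our finiteness proof bounds the size of the generators of subvarieties but does not list the subvarieties. This leaves the following problem.

\begin{problem}
Determine the finite subvariety lattices of $\V(S(U_1))$ and $\V(S(U_2))$.
\end{problem}

\end{document}
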